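\documentclass[aps,pre,onecolumn,amsfonts,amsmath,amssymb]{revtex4}
\newcommand{\tw}{t_{\rm w}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\title{Exact aging of dynamic heterogeneity in granular compaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the exact long-time four-point correlations of a compacting
system of Brownian hard rods, keeping the deposition events that drive
compaction. At times comparable to the age of the sample we prove that
relative displacements are not Gaussian: they are the sum of a Brownian
field and a Poisson field. As a result the dynamic susceptibility leaves
the plateau predicted by elastic theory, and the maximum of the dynamic
structure factor can move to a nonzero wavevector. The proof starts from
the microscopic dynamics, holds in the thermodynamic limit, and does not
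assume local equilibrium.
\end{abstract}

\maketitle

A tapped column of grains keeps settling over many decades in
time~\cite{knight}. In dense granular systems, as in supercooled liquids,
slow motion is also collective, and its spatial extent is measured by
four-point correlation functions~\cite{dauchot}. Such functions have been
followed numerically in aging glasses and in compaction
models~\cite{numerics}. They are hard to calculate, because the rare
events responsible for aging also modify the medium in which the
particles move.

Lef\`evre, Berthier and Stinchcombe~\cite{lbs} addressed this problem in
the diffusion-deposition model of Ref.~\cite{sd}, a relative of the
parking lot model~\cite{kb}. They replaced the rods by an
Edwards-Wilkinson interface and ignored all depositions after the waiting
time $\tw$. This gave a dynamic length of order $\ln^2\tw$ and a
susceptibility that saturates at long times. Single files with a
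conserved number of particles have since been understood in much more
detail. Their four-point susceptibility has been computed with nonlinear
corrections, and again saturates~\cite{ooshida}. Exact multi-tracer
correlations and large deviations are known~\cite{poncet,jangid}, and the
Gaussian limit of the displacement field has been proved for the
exclusion process~\cite{tsunoda}. None of these works includes
compaction.

Here we remove both approximations of Ref.~\cite{lbs}. We find that
depositions contribute at leading order as soon as $t-\tw$ is comparable
to $\tw$, and we determine the resulting aging functions.

The model consists of unit rods on a ring of length $L$. At time $0$ they
form a saturated random sequential adsorption packing. They then diffuse
with hard-core exclusion and unit diffusion constant, and a rod is
inserted whenever a gap reaches length $1$. There are $N(t)$ rods, and
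$\rho=\langle N\rangle/L$. We let $L\to\infty$ first; all statements hold
for both the upper and the lower limit in $L$.

Number the rods present at $\tw$ consecutively, and let
$\delta r_n=r_n(t)-r_n(\tw)$. Averages over histories and over the choice
of rod $0$ are defined by
$\langle X_0\rangle_0=\langle\sum_nX_n\rangle/\langle N(\tw)\rangle$. With
$F_s=\langle\cos k\delta r_0\rangle_0$ and
$\delta F_n=\cos k\delta r_n-F_s$, the dynamic structure factor and
susceptibility are
\be
S_k(q,t,\tw)=\sum_n
\frac{\langle\delta F_0\,\delta F_n\,e^{iq[r_n(\tw)-r_0(\tw)]}\rangle_0}
{\langle\delta F_0^2\rangle_0},\qquad \chi_k=S_k(q=0).
\label{def}
\ee

Our main result is the following. Put $\ell=\ln\tw$, and let
$\tw\to\infty$ with $t-\tw\ge\sqrt{\tw}$ and
$\ln(t/\tw)\to\theta\in[0,\infty)$. Then, in law and jointly for finitely
many $y\ge0$,
\be
\delta r_{\lfloor y\ell^2\rfloor}-\delta r_0\ \longrightarrow\
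B(y)+\Pi(\theta y)-\theta y .
\label{levy}
\ee
Here $B$ is a Brownian motion with $\langle B(y)^2\rangle=2y$, and $\Pi$
is an independent Poisson process of unit rate. Moreover, for fixed $k>0$
and $q\ell^2\to Q$,
\be
\frac{S_k(q,t,\tw)}{\ell^2}\ \longrightarrow\
\sum_\pm\frac{\Gamma}{\Gamma^2+(Q\pm\Omega)^2},\qquad
\Gamma=k^2+\theta(1-\cos k),\quad \Omega=\theta(k-\sin k).
\label{main}
\ee
At the wavevector $k=2\pi$ studied in Ref.~\cite{lbs} this gives
\be
\chi_{2\pi}(t,\tw)\simeq\frac{2\ln^2\tw}{4\pi^2+\ln^2(t/\tw)} .
\label{chi}
\ee
The proof requires the compaction law with an additive error that
vanishes. We show that
\be
\frac{\rho(t)}{1-\rho(t)}=\lambda(t)+o(1),\qquad
\lambda(t)=\ln t+4\ln\ln t+\ln\cH ,
\label{density}
\ee
where the constant $\cH$ is defined in Eq.~(\ref{pick}). The leading term
is the familiar inverse logarithmic law~\cite{pb,kb,sd}.

Why can depositions not be ignored? A gap is filled at a rate close to
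$1/(t\ln^2t)$. A correlated domain contains about $\ln^2t$ gaps, so it
receives a number of order $\theta$ of new rods. Each adds one unit to
the distance between the old rods on either side, while the remaining
gaps shrink on average. These are the last two terms of
Eq.~(\ref{levy}). Poisson statistics in logarithmic time were proposed
for the parking lot model by Sibani and Boettcher~\cite{sb}.

The proof has three parts. We first show that depositions become rare and
that the density becomes locally uniform,
Eqs.~(\ref{hazard})--(\ref{homog}). We then derive local equilibrium, the
deposition rate and the value of the local density,
Eqs.~(\ref{loceq})--(\ref{conc}). Finally we compute the displacements
and control the sum in Eq.~(\ref{def}).

Shrinking every rod to zero length leaves a ring of length $L-N$. Between
depositions, the rods move as the ordered positions of independent
Brownian \emph{points} on this ring~\cite{harris}. A deposition contracts
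an empty unit interval to zero length and creates a point there.
Distances refer to this reduced ring unless they are called real.

A \emph{mark} is a location on the initial reduced ring which follows the
contractions and is otherwise at rest. It \emph{dies} when it first
belongs to a contracted interval. The live marks parametrize the current
ring, and the number of depositions in an interval of marks equals, up to
$2$, the length that has died. We write $Z_i$ for the positions of the
points relative to a mark $x$. The basic observation is that a
contraction never increases any $|Z_i|$.

When working at times of order $s$ we put $\ell=\ln s$. A probability or
an error is \emph{negligible} if it is $O(s^{-A})$ for every $A$,
uniformly in large $L$. Such events and errors are discarded without
comment. Our statements thus hold for polynomially many marks and times
at once and, by Markov's inequality, under conditioning on the past. A
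bound containing $s^{o(1)}$ holds with $s^\epsilon$ for every
$\epsilon>0$, and $c,C$ denote positive constants.

Two standard facts are used throughout. Polynomially many Brownian
motions all move less than $\ell\sqrt{v+1/s}$ in any duration $v$. A sum
of adapted terms in $[0,b]$, whose conditional means add up to at most
$\mu$, differs from the sum of those means by at most
$\ell^2(b+\sqrt{b\mu})$; this is Freedman's inequality~\cite{freedman}.

\medskip

We begin with a bound on the death of a live mark that remains valid
however many depositions occur around it. Select a polynomially large set
of points. Let $\phi(Z_i,v)$ be the probability that free motion brings
point $i$ into an interval $J$ after a time $v$. Suppose that
$\sum_i\phi(Z_i,v)\ge U$ for every $J\subset[-1,1]$ of length $1-1/\ell$
and every nonnegative $v\in[v_0-\frac12,v_0+1]$. Then
\be
P(x\mbox{ dies after a delay in }[v_0,v_0+1])\le\ell^Ce^{-U}.
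\label{hazard}
\ee

To see this, take $J$ centered in $[-\frac12,\frac12]$. While $x$ is
alive, a contraction only moves points with $|Z_i|\ge1$, by one unit
towards $x$. This does not increase their distance to the center of $J$.
The product $\prod_i[1-\phi(Z_i(v'),v-v')]$, set to zero when $x$ dies,
is therefore a supermartingale in $v'$. Hence the probability that $x$ is
alive and $J$ contains no selected point at delay $v$ is at most
$e^{-U}$. If $x$ dies, this event occurs at the preceding time of a grid
of mesh $\ell^{-6}$, for one of $O(\ell^2)$ intervals $J$. This proves
Eq.~(\ref{hazard}). For several marks tested with disjoint sets of points
the supermartingales multiply, and so do the bounds.

\medskip

Next we exclude an early collapse of the free volume. We claim that
\be
\mbox{at most $s^4$ points come within distance $s$ of a given mark up to
time $s$.}
\label{collapse}
\ee
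Call a \emph{cage} two points at distance $0.5\pm0.02$ whose Brownian
motions move less than $0.02$ during the next unit of time. The central
interval of length $1/4$ between them, the \emph{core}, survives that
unit of time.

Two points at distance $d\le1$, both within distance $2$ of $x$, form one
time unit later a cage with core in $[x,x+7]$ with probability at least
$c$. It suffices that their Brownian motions follow, within $0.005$,
straight paths of velocities $4$ and $4.5-d$, and then rest. Contractions
do not carry them back across $x$. At most one contraction can occur
between them, and it changes their final separation from $\frac12$ to
$-\frac12$. The mirror statement also holds, and these events are
independent for disjoint pairs.

All gaps are shorter than $1$. Thus, at each integer time $j\ge1$, every
interval of length $m=\ell^3$ contains a core. Indeed, take a unit grid
of marks at time $j-1$, and use the $m/5$ disjoint pairs found within
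distance $m/2$ to the right of each. At time $0$, any $m/2$ consecutive
gaps contain a core. This is because disjoint real intervals of length
$10$ independently have a positive probability of receiving, in the first
unit of adsorption time, just two central attempts that form a cage.

Now let $I$ be an interval of marks spanning $s^2$ initial gaps, with $s$
an integer. Its lengths at integer times obey $|I|_0\ge cs^2/m$ and
$|I|_j\le4m|I|_{j+1}+m$. Suppose that its length is first below $20$ at
the integer time $j+1\le s$. Then $j\ge2$ and $|I|_{j-1}\le Cm^2$. By
Tanaka's formula, the distances of the original points from their own
starting marks are bounded by independent reflected Brownian motions. So
$cs^{3/2}$ of them are within distance $1$ of $I$ at time $j-1$, and some
grid mark $x\in I$ has $s^{1.4}$ points within distance $2$.

These points produce at least $s$ cages on each side of $x$ at time $j$.
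Since $|I|_j\ge20$, one core lies in $I$. Its marks live until $j+1$, and
at time $j$ each has $s$ points within distance $15$. By
Eq.~(\ref{hazard}) with $U=c\sqrt s$, the mean length of such marks dying
in $[j+1,s]$ is negligible. Therefore $|I|_s\ge1/8$ in all cases.

A point stays within $2\ell\sqrt s$ of the mark where it was born.
Applying the bound on $|I|_s$ to successive intervals, and with
$2s,4s,\dots$ in place of $s$ for remote points, gives
Eq.~(\ref{collapse}). With $s=L^{1/5}$ it also shows that the ring may be
treated as a line when $L\to\infty$.

\medskip

We now introduce the smoothed density
\be
u_v(x,s)=\sum_ip_v(Z_i(s)),\qquad p_v(z)=\frac{e^{-z^2/4v}}{\sqrt{4\pi v}},
\qquad v\ge\ell^{20}.
\ee
It exceeds $1/2$. By Eq.~(\ref{collapse}) only points with
$|Z_i|\le2\ell\sqrt v$ matter, and for these
$|p_v'|\le\ell p_v/\sqrt v$. The process $M(s')=u_{v'}(x,s')$, with
$v'=v+s-s'$, is a martingale between depositions. The quadratic variation
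of $\ln M$ grows at a rate at most $C\ell^2v'^{-3/2}$. On any time
interval before $s$, therefore,
\be
\Delta\ln M=\sum\mbox{jumps}+O(\ell^2v^{-1/4}).
\label{mart}
\ee
Each jump lies between $0$ and $C\ell/\sqrt{v'}$. It is negligible unless
the deposition is within $2\ell\sqrt{v'}$ of $x$.

A first consequence is that, for every $\epsilon>0$ and
$\ell^{20}\le v\le s$,
\be
u_v(x,s)\ge(1-\epsilon)\ln s .
\label{crude}
\ee
By Eq.~(\ref{mart}) it is enough that $M$ reach $(1-\epsilon)\ell+1$
during $[s/2,3s/4]$. Suppose it does not. Choose $K$ so that
$[-K\sqrt s,K\sqrt s]$ carries mass $1-\epsilon/4$ of $p_{v'}$. Each
deposition within $2K\sqrt s$ of $x$ raises $\ln M$ by at least
$c/(\ell\sqrt s)$, so there are at most $\ell^2\sqrt s$ of them.

On the other hand, put $T_0=2\ell^{20}$ and write
$M=p_{v'-T_0}*u_{T_0}$. By Markov's inequality, at least $c\sqrt s$
disjoint unit intervals $J$ within $K\sqrt s$ of $x$ have
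$\int_Ju_{T_0}\le(1-\epsilon/2)\ell$. After free motion for a time $T_0$,
each is empty with probability at least $\frac12s^{-1+\epsilon/2}$. These
events are pairwise negatively correlated, since $1-a-b\le(1-a)(1-b)$. By
the second moment inequality one of them occurs with probability at least
$cs^{(\epsilon-1)/2}$, which forces a deposition within $2K\sqrt s$. The
$s/4T_0$ successive trials give $cs^{(1+\epsilon)/2}/T_0$ depositions, a
contradiction.

Equations (\ref{hazard}) and (\ref{crude}) show that depositions are
rare. For fixed $j$, and $j$ marks at mutual distances above $\ell^{13}$,
\be
P(\mbox{all die after delays in }[T_0,3T_0]\mid\mbox{past})\le s^{-j+o(1)}.
\label{rare}
\ee
By successive conditioning, the bound for $j=2$ also covers two deaths in
prescribed unit time intervals more than $2T_0$ apart.

Consider the length dying in such a period within an interval of length
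$a\le s$. Grouping nearby marks, Eq.~(\ref{rare}) bounds all its moments
by $s^{o(1)}$ and its mean by $as^{-1+o(1)}$. We apply Freedman's
inequality to alternate periods. For a duration $1\le b\le s$ this gives
\be
\mbox{number of depositions}\le s^{o(1)}(1+ab/s).
\label{count}
\ee

Local uniformity follows. Put $h=s^{0.9}$, $H=s^{0.95}$ and
$u=u_H(x,s-H)$, and fix any $\delta>0$. For $x'$ within $\ell^2\sqrt h$
of $x$, for $|s'-s|\le2h$, and for $s^\delta\le v\le3h$,
\be
u_v(x',s')=u\,\big[1+O\big(s^{o(1)}(v^{-1/4}+s^{-1/40})\big)\big].
\label{homog}
\ee
To prove it, start Eq.~(\ref{mart}) at time $s-H$. By Eq.~(\ref{count}),
while $v'$ halves, distances of order $\ell\sqrt{v'}$ shrink by a
vanishing fraction, and the jumps add up to at most
$s^{o(1)}(v'^{-1/2}+v'/s)$. The initial value of $M$ is
$u[1+O(\ell^3\sqrt{h/H})]$, which gives the result. We call $u$ the local
density. Integrating Eq.~(\ref{homog}) shows that intervals of length
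$a\ge s^\delta$ in this region contain $ua[1+o(1)]$ points.

\medskip

We turn to local equilibrium. From now on $T=s^\delta$, with $\delta$ a
sufficiently small constant. Take a configuration obeying
Eq.~(\ref{homog}) with $u\le s^{o(1)}$, select a rod, and let all points
move freely for a time $T$. Let $0\le\Psi\le1$ depend on the final
position of the rod modulo $2\pi/k$ and on the $T^{1/25}$ gaps on each
side of it. Then
\be
\langle\Psi\rangle=[1+O(T^{-1/10})]\,\langle\Psi\rangle_u .
\label{loceq}
\ee
On the right, the gaps are independent exponentials of mean $1/u$, and
the position is uniform and independent of them. The error is relative,
up to a negligible term, so the formula also applies to rare events.

Tile the line by intervals $J$ whose length is the multiple of $2\pi/k$
nearest $T^{1/20}$. Let $W$ be $J$ together with its two neighbors. It
receives $n\le T^{1/20}s^{o(1)}$ points. If $q_i$ is the probability that
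point $i$ ends in $W$, the density for finding exactly the points
$z_1,\dots,z_n$ there is
\be
\prod_i(1-q_i)\sum_{i_1,\dots,i_n\ {\rm distinct}}\ \prod_{a=1}^n
\frac{p_T(z_a-Z_{i_a})}{1-q_{i_a}}
=u^ne^{-u|W|}\,[1+O(T^{-1/10})].
\label{janossy}
\ee
We used $p_T\le T^{-1/2}$ and $u_T=u[1+O(T^{-1/5})]$.

It remains to fix the rank. The number of points ending to the left of
$z$ is a sum of independent Bernoulli variables. Its mean $\mu(z)$ and
variance $\sigma^2(z)$ satisfy $\mu'=u_T$, $\sigma^2\asymp u\sqrt T$ and
$|(\sigma^2)'|\le u_T$. The probabilities of such a sum differ from the
Gaussian density $\varphi_\sigma$ by at most $C/\sigma^2$~\cite{tang}.
Conditioning on which points end in $W$ leaves the others independent,
and changes $\mu$ and $\sigma^2$ by at most $T^{1/20}s^{o(1)}$. Hence any
specified point in $J$ has the required rank $i$ with conditional
probability
\[
\varphi_\sigma(i-\mu(z_J))+O(T^{1/20}s^{o(1)}/\sigma^2),
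\]
where $z_J$ is the center of $J$. Summing $\Psi$ over the points of $J$
with the Poisson weight (\ref{janossy}) gives
$u|J|\langle\Psi\rangle_u$. Only intervals with
$|i-\mu(z_J)|\le\ell\sigma$ matter. The sum over them is a Riemann sum
for $\int\varphi_\sigma=1$, which proves Eq.~(\ref{loceq}).

\medskip

How often does a gap reach unit length in equilibrium? Put $w=T^{1/30}$
and assume $\ell/2\le u\le3\ell$. For freely moving points with
independent exponential gaps, we show that
\be
P_u(\mbox{a given gap reaches 1 within a time }w)=[1+o(1)]\,w\beta(u),
\qquad\beta(u)=\cH u^2e^{-u}.
\label{eqrate}
\ee
We follow the double sum method of Pickands~\cite{pickands}.

Rescale space by $u$ and time by $u^2$. The density is then $1$ and the
threshold is $u$. The sequence of gaps is stationary~\cite{harris}. Let
$Y(v)$ be the change after a time $v$ of the difference between the
smallest position among points starting to the right of the gap and the
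largest among those starting to its left. It is independent of the
initial gap, and is bounded above by a difference of two Brownian
motions. In a fixed time $S$, a point crosses a distance $u/2$ only with
probability $O(e^{-cu^2})$. Integrating over the initial gap, we find
that the threshold is reached within time $S$ with probability
$e^{-u}[\cH(S)+o(1)]$, where
$\cH(S)=\langle\exp\max_{v\le S}Y(v)\rangle<\infty$.

For integers $z$ and $j$, let $E_{zj}$ be the event that $[z,z+u-1]$ is
empty at some time in $[j,j+1]$. It requires that no trajectory stay in
this interval throughout. The number of such trajectories is Poisson,
with mean at least $u-C$. The mean number common to $E_{00}$ and $E_{zj}$
is at most $\langle(u-1-|B(|j|)-z|)_+\rangle$. Therefore
\be
P(E_{00}\cap E_{zj})\le C\exp\big[-u-c\min(u,|z|+\sqrt{|j|})\big].
\label{double}
\ee
Probabilities for a given gap are mean numbers of gaps per unit length.
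Empty intervals at bounded offsets $z,j$ belong to the same gap, unless a
point crosses their common part. Summing Eq.~(\ref{double}) over $z$, a
given gap thus reaches the threshold in both $[0,1]$ and $[j,j+1]$ with
probability at most $Ce^{-u}(e^{-c\sqrt j}+e^{-cu})$, for $j\le2u^2w$.

Divide the duration $u^2w$ into blocks of length $S$. By Bonferroni's
inequalities the probability in Eq.~(\ref{eqrate}) is
$u^2we^{-u}[\cH(S)/S+O(1/S)+o(1)]$. Letting $u$ and then $S$ grow proves
Eq.~(\ref{eqrate}), together with the existence of
\be
\cH=\lim_{S\to\infty}\frac1S\Big\langle\exp\max_{v\le S}Y(v)\Big\rangle .
\label{pick}
\ee
The second moment inequality for unit blocks gives $\cH>0$.

Back in the original units, the following three events have probability
$o(w\beta)$ during a time $2w$.

(i) The given gap reaches $1$ in both halves of the period. This follows
from Eq.~(\ref{eqrate}) for $w$ and for $2w$.

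(ii) The given gap and another within distance $2w$ both reach $1$.
Offsets $|z|,|j|\le S$ require a crossing, and the remaining terms of
Eq.~(\ref{double}) form a vanishing fraction as $S\to\infty$.

(iii) Within distance $2w$, an empty unit interval coexists with a
disjoint interval of length $1/10$ holding fewer than $u/100$ points.
Discretizing as for Eq.~(\ref{hazard}), Poisson independence bounds this
probability by $w^Ce^{-(1+c)u}$.

\medskip

We can now find the deposition rate in the true dynamics. Select a gap at
a time $s_0$ in the region of Eq.~(\ref{homog}). Let $D$ count the
depositions between its two rods during $[s_0+T+w,s_0+T+2w]$. Then
\be
\langle D\mid\mbox{history up to }s_0-T\rangle
=[1+o(1)]\,w\beta(u)+O(s^{-1-c}).
\label{rate}
\ee
For $u>2\ell$ this follows from Eq.~(\ref{hazard}). Otherwise, compare
the system with a free copy started at $s_0$ with the same Brownian
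motions. Let $D'$ indicate that the free gap reaches $1$ in the stated
period. Equations (\ref{loceq}) and (\ref{eqrate}) give its mean.

A deposition within distance $T$ during $[s_0,s_0+T]$ has probability at
most $T^2s^{-1+o(1)}$. Given the history up to $s_0+T$, the means of $D$
and $D'$ obey the same bound, by Eqs.~(\ref{hazard}), (\ref{mart}) and
(\ref{crude}). Such histories therefore contribute $O(s^{-1-c})$. In all
others, the two systems agree near the gap at time $s_0+T$.

During the next $2w$, Eq.~(\ref{count}) leaves on each side, at a
distance between $w/2$ and $w$, an interval of length $10\ell\sqrt w$
without depositions. Between the midpoints of these two intervals the
systems agree until the first deposition. So $D=D'$ unless (i) or (ii)
occurs, or a second deposition follows the first.

Outside (iii), just after the first deposition every interval of length
$1/5$ in this region holds $u/100$ points. Equation (\ref{hazard}) then
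applies at all delays up to $2w$ with $U=u/200$, and a second deposition
has conditional probability at most $w^Ce^{-u/200}$. The mean number of
first depositions is at most $T^2s^{-1+o(1)}$, and $D\le s^{o(1)}$. For
small $\delta$, double depositions thus contribute $O(s^{-1-c})$. This
proves Eq.~(\ref{rate}). With Eq.~(\ref{rare}), it also shows that two
depositions in a space-time region of size $T^2\times T^2$ have
probability $O(s^{-1-c})$.

\medskip

The rate gives a closed recursion for the density. Take an interval of
length $a=s^{0.4}$ and a duration $b=s^{0.8}$. Sum Eq.~(\ref{rate}) over
the $ua[1+o(1)]$ gaps and the $b/w$ periods. Split the periods into
$O(T)$ interlaced families, and apply Freedman's inequality to each, with
terms bounded by Eq.~(\ref{count}). The number of depositions is
\[
ab\,\{[1+o(1)]\,u\beta(u)+O(s^{-1-c})\}.
\]
For $u>2\ell$ we use Eq.~(\ref{hazard}) directly, and only the error term
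remains. A deposition at $z>0$ changes $M$ by
\[
p_{v'}(z)+\sum_{Z_i>z}[p_{v'}(Z_i-1)-p_{v'}(Z_i)]=[1+o(1)]\,u\,p_{v'}(z)
\]
when $v'\asymp h$, and symmetrically for $z<0$.

Choose times $s_{j+1}=s_j+h_j$, with $h_j=s_j^{0.9}$, ending at any
prescribed $t$. Put $U_j=u_{h_j}(\cdot,s_j)$,
$\bar U_j=p_{h_{j+1}}*U_j$ and $g(u)=e^u/u^4$. The fluctuation
$\ell^2h^{-1/4}$ in Eq.~(\ref{mart}) is smaller than $hs^{-1-c}$. Hence,
for any small $\eta>0$ and large $s_j$,
\be
\Phi_j^-(\bar U_j)\le U_{j+1}\le\Phi_j^+(\bar U_j),\qquad
\Phi_j^\pm(u)=u+h_j\Big[\frac{(1\pm\eta)\cH}{g(u)}\pm us_j^{-1-c}\Big].
\label{rec}
\ee
For $u\ge0.99\ln s_j$ both maps are increasing, with slope at most
$1+h_js_j^{-1-c}$. If in addition $u\le\lambda(s_j)+1$, they raise $g$ by
$[1\pm\eta+o(1)]\cH h_j$. Note that $g(\lambda(s))\sim\cH s$.

For the lower bound, start from Eq.~(\ref{crude}) at time $\sqrt t$ and
iterate $\Phi^-_j$. By Eq.~(\ref{collapse}), only a polynomially large
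region is involved. This gives $U\ge\lambda(t)-3\eta$ at time $t$.

The upper bound needs a different argument, since nothing removes an
excess of rods created early on. Start a threshold
$\Lambda_{j+1}=\Phi_j^+(\Lambda_j)$ from a large value $K$ at a time
$s_j\simeq K^{1/5}$, and define
\be
{\cal E}_j=\frac1L\Big\langle\int(U_j-\Lambda_j)_+\,dx\Big\rangle ,
\ee
where the integral is over live marks. Equation (\ref{collapse}), used at
all scales above $s_j$, shows that initially ${\cal E}_j=O(K^{-A})$. It
also shows that negligible events make negligible contributions to
${\cal E}_j$. By convexity, smoothing does not increase the integral, and
neither does the death of marks. Equation (\ref{rec}) therefore gives
\[
{\cal E}_{j+1}\le(1+h_js_j^{-1-c})\,{\cal E}_j+O(s_j^{-A}).
\]
The sum of $h_js_j^{-1-c}$ is $o(1)$, so ${\cal E}_j=O(K^{-A})$ at all
times, for every $A$.

While it exceeds $\lambda(s_j)+1$, the threshold is at most
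$[1+o(1)](K+0.4\ln s_j)$. For $K=\frac12\ln t$ it therefore meets
$\lambda+1$ before time $t^{0.9}$, and ends below $\lambda(t)+3\eta$. For
$K\ge2\ln t$ it ends below $1.3K$; if $K>t^5$ we use
Eq.~(\ref{collapse}) directly. Since $N=\int U\,dx$ and $L-N=\int dx$,
the two bounds prove Eq.~(\ref{density}).

They also hold as seen from a rod. By Eq.~(\ref{homog}), a rod at which
$U>\Lambda+2\eta$ has $U>\Lambda+\eta$ throughout its smoothing range.
The number of such rods is thus at most
$(4\Lambda/\eta)\int(U-\Lambda)_+dx$. For $K\ge2\ln t$ we use the margin
$K/10$ in place of $\eta$. The local density around a rod at time $t$
therefore satisfies
\be
P(|u-\lambda(t)|>\eta)\to0,\qquad
P(u>K)=O(K^{-A})\quad\mbox{for }K\ge4\ln t,
\label{conc}
\ee
for all $\eta$ and $A$, and the event $u<\lambda(t)-\eta$ is negligible.
The same is true for a rod chosen at an earlier time, since
$L/2\le N\le L$.

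\medskip

We are now ready to prove Eq.~(\ref{levy}). Let
$n=\lfloor y\ell^2\rfloor$. Let $V_n$ be the free volume between rods $0$
and $n$, and $D_n$ the number of rods inserted between them during
$[\tw,t]$. Exactly,
\be
\delta r_n-\delta r_0=D_n+V_n(t)-V_n(\tw).
\label{split}
\ee

Cut $[\tw,t]$ into blocks of duration $T^2$. By Eq.~(\ref{rare}), the
first $3T$ of all blocks together contribute $o(1)$ to
$\langle D_n\rangle_0$. For the rest of a block we use Eq.~(\ref{rate}).
Given the history at its start, the probability of a deposition between
the two rods is $[1+o(1)]nT^2\beta(u)+O(s^{-1-c})$, as long as fewer than
$\ell$ have occurred. The probability of two is $O(s^{-1-c})$. Now
$\beta(\lambda(s))\sim1/(s\ln^2s)$. By Eq.~(\ref{conc}) and the lower
bound on $u$, the sum of these probabilities is bounded and converges in
probability to
\[
y\lim\int_{\tw}^t\frac{ds}{s}=\theta y .
\]
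The same holds for disjoint groups of rods. Multiplying the conditional
generating functions of successive blocks shows that, given the history
up to $\tw$, $D_n$ converges to $\Pi(\theta y)$.

With probability tending to one there is no nearby deposition in the time
$T$ preceding $\tw$, nor in that preceding $t$. By Eqs.~(\ref{loceq}) and
(\ref{conc}), at each of these two times $s$ the quantity $V_n(s)$ is
asymptotically a sum of $n+O(1)$ independent exponentials with parameter
$\lambda(s)+o(1)$. Thus $V_n(s)-n/\lambda(s)$ converges to a Brownian
motion of variance $y$. The limit at $t$ holds given the history up to
$t-T$, so the three terms of Eq.~(\ref{split}) become independent.
Finally, $n/\lambda(t)-n/\lambda(\tw)\to-\theta y$. This proves
Eq.~(\ref{levy}).

Equation (\ref{loceq}) also makes the phase $k\delta r_0$ uniform and
independent of the relative displacements. Hence $F_s\to0$,
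$\langle\delta F_0^2\rangle_0\to\frac12$, and
\be
\frac{\langle\delta F_0\delta F_n\rangle_0}{\langle\delta F_0^2\rangle_0}
\ \longrightarrow\ {\rm Re}\,e^{-|y|[k^2+\theta(1+ik-e^{ik})]}
=e^{-\Gamma|y|}\cos\Omega y .
\label{G4}
\ee
Since $q[r_n(\tw)-r_0(\tw)]\to Qy$, the Fourier transform of
Eq.~(\ref{G4}) gives Eq.~(\ref{main}), provided that distant pairs do not
contribute.

\medskip

To control those pairs we need a bound on the speed at which influence
travels. Let $R\ge t$, and measure negligibility in $R$. Within any
polynomial distance, and up to time $t$, a unit interval holds at most
$K=R^\epsilon$ points, for any $\epsilon>0$. This follows from
Eq.~(\ref{collapse}) before time $R^{\epsilon/4}$, and from
Eqs.~(\ref{homog}) and (\ref{conc}) afterwards. Any $K^2$ consecutive
rods then enclose a cage, and hence a gap of length between $1/3K$ and
$0.6$. Also, each rod moves less than $1/10K$ in a time $K^{-5}$, because
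it moves as an ordered Brownian point between at most $CK$ nearby
depositions.

Realize the dynamics in real space as a reflected Brownian motion, with
one noise per rod. A new rod takes the next unused noise from a list
attached to the unit cell of its birth. Compare two histories that share
the data in a real interval, the other data being resampled. During a
step $K^{-5}$, a gap of the kind just found neither closes nor fills in
either history. The rods between two such gaps therefore evolve
identically. The region of agreement shrinks at speed
$O(K^7)=R^{o(1)}$. The comparison can include the initial packing,
because the initial cages shield the region between them from outside
adsorption attempts.

We now split the tail of Eq.~(\ref{def}) into three ranges. First take
$y_0\ell^2<|n|\le t^{\delta/30}$. Condition on the history up to $t-T$.
At least $|n|$ gaps separate the rods, so Eq.~(\ref{loceq}) bounds the
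summand by
\[
C\big\langle(1+k^2/u^2)^{-|n|/2}\big\rangle_0+O(T^{-1/10}).
\]
By Eq.~(\ref{conc}), the sum is at most $C\ell^2e^{-cy_0}+o(1)$.

Next take more distant pairs, whose real unit cells at time $\tw$ are at
most $t^{3/2}$ apart. Condition on the history up to $t-T'$, with
$T'=t^{\delta/100}$. By the speed bound, the two neighborhoods then
evolve independently. In free motion, the final position of a rod is an
order statistic of the $\sqrt{T'}\,t^{o(1)}$ points within
$3\ell\sqrt{T'}$ of it. Their center of mass is Gaussian, with variance
at least $\sqrt{T'}\,t^{-o(1)}$, and is independent of their relative
positions. The free average of $\cos k\delta r$ is therefore negligible.
The true average is at most twice the probability of a deposition within
distance $T'$. The two rods are at reduced distance at least
$t^{\delta/30-o(1)}\gg T'$, so Eq.~(\ref{rare}) gives
$|F_s|\le T'^2t^{-1+o(1)}$ and bounds the summand by $T'^4t^{-2+o(1)}$.
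This range contributes $o(1)$.

Finally, group the remaining terms by cells. The sum of
$\delta F_ne^{iqr_n(\tw)}$ over one cell is bounded, and has zero mean by
translation invariance. For two cells at real distance $R>t^{3/2}$, the
speed bound from time $0$ shows that the two sums are determined by
disjoint sets of independent data, except with probability $O(R^{-A})$.
This range also contributes $o(1)$. Letting $y_0\to\infty$ completes the
proof of Eq.~(\ref{main}).

\medskip

The same estimates justify the Gaussian displacements used in
Ref.~\cite{lbs} on the short timescale $t-\tw=a\ell^2$. Nearby
depositions are then absent, and Eq.~(\ref{loceq}) reduces the problem to
an equilibrium single file. Up to $o(1)$, $\delta r_n$ is the net number
of points crossing $z=n/u$, divided by $u$. These currents are Poisson
sums. Their central limit is the known Gaussian field~\cite{ooshida},
with covariance $\langle(|B(a)|-|y|)_+\rangle$. In this regime we
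establish only the limit of the displacement field, and not that of the
infinite sum (\ref{def}).

The plateau of Ref.~\cite{lbs} corresponds to $\theta=0$ in
Eq.~(\ref{main}), where $\chi_k\simeq2\ell^2/k^2$. It fails for every
$\theta>0$. At $k=2\pi$ and $t=2\tw$ the correction in Eq.~(\ref{chi}) is
only about one percent, so that large ratios $t/\tw$ are needed to see
it. For generic $k$ the correlation length $\ell^2/\Gamma$ grows with the
age of the sample, but shrinks with $t/\tw$.

Compaction also changes the shape of the correlations. The function
(\ref{G4}) takes negative values, whereas the elastic one is positive.
When $\Omega>\Gamma/\sqrt3$, the structure factor is largest at the
nonzero wavevector given by
\be
Q_*^2=2\Omega\sqrt{\Gamma^2+\Omega^2}-\Gamma^2-\Omega^2 .
\ee
For $k=2\pi$ this happens once $t/\tw>e^{2\pi/\sqrt3}\simeq38$. In an
aging material, then, irreversible events that involve a vanishing
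fraction of the particles can determine the form of the four-point
function. It would be interesting to look for this effect in tapped
packings and in higher dimensions.

\end{document}
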